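# Set-partition supercharacter theories of pattern groups and their Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews constructed a supercharacter theory of every pattern group, indexed by nonnesting labelled set partitions of the underlying poset, and showed that these theories form a free Hopf monoid. We determine exactly which nestings can be allowed. This gives strictly finer theories for every poset that has a nesting, still with a polynomial number of supercharacters and a closed-form character table. We prove that they are all the set-partition theories between Andrews's theory and that of Diaconis and Isaacs. We then classify the Hopf monoids they form. All are free, and there is a unique largest one. It contains both Andrews's Hopf monoid and that of Aguiar, Bergeron and Thiem.

## 1. Introduction

### 1.1. Notation

Let $P$ be a finite poset, let $F=\mathbb F_q$, and let $\theta$ be a nontrivial additive character of $F$.

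An *arc* is a pair $kl$ with $k<l$ in $P$. Order the set $A$ of arcs by
$$kl\preceq ij\iff i\le k<l\le j.$$
A pair $kl\prec ij$ either shares an endpoint or satisfies $i<k<l<j$. In the second case it is a *nesting*, and we identify it with the four-element chain $(i,k,l,j)$.

Following [A1], a *$P$-set partition* is a set of arcs in which every comparable pair of distinct arcs is a nesting. It is *nonnesting* if it is an antichain of $A$. When $P$ is a chain, $P$-set partitions are the arc diagrams of ordinary set partitions.

Let $V=F^A$, regarded as an algebra of matrices with basis $e_{kl}$. The *pattern group* of $P$ is $U_P=1+V$. We identify a labelled $P$-set partition with the vector in $V$ whose entries are its labels. We identify $V$ with its dual by $\langle y,x\rangle=\sum_\alpha y_\alpha x_\alpha$. For $X\subseteq V$ put
$$\chi_X(1+x)=\sum_{y\in X}\theta(\langle y,x\rangle).$$

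A *supercharacter theory* of a finite group consists of a partition into unions of conjugacy classes, called superclasses, and an equal number of characters, called supercharacters. The supercharacters must be constant on superclasses, and each irreducible character must occur in exactly one supercharacter.

### 1.2. Previous results

**The algebra group theory.** Let $M$ be the group of maps $x\mapsto uxv$ on $V$, where $u,v\in U_P$, and let $M^{\mathsf T}$ be the group of their transposes. Diaconis and Isaacs [DI] proved that the sets $1+K$, for $M$-orbits $K$, and the functions $\chi_X$, for $M^{\mathsf T}$-orbits $X$, form a supercharacter theory. We use the normalisation of [A1], in which the supercharacters sum to the regular character.

For chains this is the theory of André [An] and Yan [Y], indexed by all labelled set partitions. Aguiar, Bergeron and Thiem [ABT] showed that it yields a free Hopf monoid $\mathbf{scf}(U)$. Marberg [M] indexed the Diaconis–Isaacs theory for normal pattern subgroups of $UT_n(F)$, using set partitions with auxiliary data.

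For general $P$ there is a linear-algebraic character formula [DT]. However, the number of supercharacters need not be polynomial in $q$, as Andrews [A1, §6] deduces from work of Halasi and Pálfy [HP].

**The nonnesting theory.** For every $P$, Andrews [A1, §§6–8] constructed a coarser theory indexed by nonnesting labelled $P$-set partitions. He computed its table and showed that these theories form a free Hopf monoid $\mathbf{nnfp}$. It lies inside a Hopf monoid $\mathbf{fp}$ of all functions on pattern groups.

Aliniaeifard and Thiem [AT] later studied a coarsening of Andrews's theory and computed antipodes and primitives. For chains, further coarsenings of the André–Yan theory appear in [A2, §7]. To my knowledge, Andrews's is the finest theory in the literature that has a combinatorial index set and table for arbitrary $P$.

### 1.3. New results

A *subnesting* of $(i,k,l,j)$ is a nesting $(i',k',l',j')$ with
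$$i\le i'<k'\le k,\qquad l\le l'<j'\le j.$$
It corresponds to a subrectangle of the matrix rectangle $[i,k]\times[l,j]$. Every nesting is a subnesting of itself.

Two nestings are *rivals* if they differ in exactly one of the four positions, and their entries in that position are incomparable in $P$.

**Definition.** A *nesting system* on $P$ is a set $\mathcal N$ of nestings such that:

- **(N1)** $\mathcal N$ is closed under taking subnestings.
- **(N2)** No two members of $\mathcal N$ are rivals.

A pair of arcs $\alpha\prec\beta$ is a *conflict* if $(\alpha,\beta)\notin\mathcal N$. Let $\Sigma_{\mathcal N}$ be the family of sets of arcs containing no conflict. These are the $P$-set partitions all of whose nestings belong to $\mathcal N$. A vector is *admissible* if its support belongs to $\Sigma_{\mathcal N}$. Define
$$
\begin{aligned}
c(x)&=\#\{\beta:\ \alpha\prec\beta\text{ is a conflict for some }\alpha\in\operatorname{supp}x\},\\
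d(y)&=\#\{\alpha:\ \alpha\prec\beta\text{ is a conflict for some }\beta\in\operatorname{supp}y\},\\
B(x,y)&=\{(\alpha,\beta)\in\operatorname{supp}x\times\operatorname{supp}y:\ \alpha\prec\beta\}.
\end{aligned}
$$

**Theorem A (construction).** For every nesting system $\mathcal N$ on $P$ there is a supercharacter theory $\mathsf S(P,\mathcal N)$ of $U_P$ that refines Andrews's theory and coarsens the Diaconis–Isaacs theory. Its superclasses $1+K_x$, where $x\in K_x$, and its supercharacters $\chi_y$ are indexed by the admissible vectors.

1. The number of supercharacters is $\sum_{\eta\in\Sigma_{\mathcal N}}(q-1)^{|\eta|}$.
2. We have $|K_x|=q^{c(x)}$ and
$$
\chi_y(1+x)=\begin{cases}q^{\,d(y)-|B(x,y)|}\,\theta(\langle y,x\rangle)&\text{if }B(x,y)\subseteq\mathcal N,\\0&\text{otherwise.}\end{cases}
$$
3. The empty system gives Andrews's theory. The system of all nestings of a chain gives the André–Yan theory.
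4. A strictly larger system gives a strictly finer theory. Every poset containing a four-element chain has a nonempty nesting system.

Now consider any theory lying between those of Andrews and Diaconis–Isaacs, both as a partition of the group and as a partition of the irreducible characters. It is given by two partitions $\mathcal K,\mathcal X$ of $V$. Its superclasses are the sets $1+K$ with $K\in\mathcal K$, and its supercharacters are, up to scalars, the $\chi_X$ with $X\in\mathcal X$.

Call it a *set-partition theory* if there is a family $\Sigma$ of $P$-set partitions, closed under deleting arcs, such that the vectors with support in $\Sigma$ form a transversal of both $\mathcal K$ and $\mathcal X$. The theories of Andrews and André–Yan are indexed by set partitions in exactly this sense.

**Theorem B (classification).** For every $P$ and $q$, the map $\mathcal N\mapsto\mathsf S(P,\mathcal N)$ is a bijection from nesting systems on $P$ to set-partition theories of $U_P$.

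Let $\mathcal N_P^{\max}$ be the set of nestings none of whose subnestings has a rival in $P$.

**Theorem C (Hopf monoids).**

1. The superclass functions of the theories $\mathsf S(P,\mathcal N_P^{\max})$ form a free Hopf submonoid $\mathbf h^{\max}$ of $\mathbf{fp}$. It properly contains both $\mathbf{nnfp}$ and $\mathbf{scf}(U)$.
2. Every Hopf submonoid of $\mathbf{fp}$ obtained by choosing a set-partition theory for each poset is free and is contained in $\mathbf h^{\max}$.
3. For posets equipped with a linear extension, that is, for pattern subgroups of $UT_n(F)$, there is a free Hopf monoid of set-partition theories that is strictly finer than Andrews's on every poset containing a four-element chain.

Posets without a four-element chain have no nestings, so the range in A(4) and C(3) is best possible for set-partition theories. The gain can be large: in Example 4.2, Andrews's theory has at most exponentially many supercharacters, while ours has superexponentially many.

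All optimality statements concern set-partition theories. Indexings with auxiliary data, such as Marberg's, can describe finer theories for special posets.

## 2. Construction

Like Yan and Diaconis–Isaacs, we use the orbits of a linear group on $V$ and its dual. The new ingredient is the choice of group.

Let $G$ be the group of linear maps of $V$ of the form
$$ge_\alpha=e_\alpha+\sum_{\beta\succ\alpha}g_{\beta,\alpha}e_\beta.$$
For $R\subseteq A$, write $F^R$ for the space of vectors supported in $R$, write $\pi_R$ for the coordinate projection, and write $g_R$ for the $R\times R$ submatrix of $g$.

If $R$ is convex in $A$, then $g\mapsto g_R$ is a homomorphism. We denote the image of a subgroup $H$ by $H_R$. If $D$ is a down-set of $R$, then $\pi_Dg_R=g_D\pi_D$. Moreover $g_R^{\mathsf T}$ preserves $F^D$ and acts on it as $g_D^{\mathsf T}$. For up-sets the same statements hold with $g$ and $g^{\mathsf T}$ exchanged.

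Fix a nesting system $\mathcal N$. Let $\Gamma$ consist of the $g\in G$ such that, for every $(i,k,l,j)\in\mathcal N$,
$$
g_{il,kl}=g_{ij,kj},\qquad g_{kj,kl}=g_{ij,il},\qquad g_{ij,kl}=g_{il,kl}\,g_{kj,kl}.\tag{1}
$$

**Lemma 2.1.** $\Gamma$ is a group containing $M$.

*Proof.* The map $x\mapsto uxv$ has entries $g_{ij,kl}=u_{ik}v_{lj}$, so it satisfies (1).

For $(i,k,l,j)\in\mathcal N$, the interval of $A$ from $kl$ to $ij$ is the rectangle $R=[i,k]\times[l,j]$. We claim that $g\in\Gamma$ if and only if $g_R\in M_R$ for all these rectangles. The claim exhibits $\Gamma$ as an intersection of subgroups.

The "if" direction follows from the first paragraph. Conversely, let $g\in\Gamma$. Put $u_{i'k'}=g_{i'l,k'l}$ for $i'<k'$ in $[i,k]$, and $v_{l'j'}=g_{kj',kl'}$ for $l'<j'$ in $[l,j]$. By (N1), equations (1) hold for all subnestings. The first two equations give
$$g_{i'l',k'l'}=u_{i'k'},\qquad g_{k'j',k'l'}=v_{l'j'}$$
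throughout $R$. The third then gives $g_{i'j',k'l'}=u_{i'k'}v_{l'j'}$. Hence $g_R\in M_R$. ∎

For each $i<k$, consider the equivalence relation on $\{l:l>k\}$ generated by $l\sim j$ whenever $(i,k,l,j)\in\mathcal N$. Call its classes the *column classes* of $(i,k)$. Similarly, for each $l<j$, the relations $i\sim k$ with $(i,k,l,j)\in\mathcal N$ divide $\{k:k<l\}$ into the *row classes* of $(l,j)$.

**Lemma 2.2.** Every column class and every row class is a chain in $P$.

*Proof.* By (N1), the column relation is generated by the covers $l\lessdot j$ with $(i,k,l,j)\in\mathcal N$. Distinct upper covers of an element are incomparable, and so are distinct lower covers. By (N2), the acyclic directed graph formed by these covers therefore has all in-degrees and out-degrees at most one. Its components are directed paths. The same argument applies to rows. ∎

Equations (1) say that $\Gamma$ is parametrised bijectively by the following freely chosen elements of $F$:

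- $u_{ik}^C$, for each $i<k$ and each column class $C$ of $(i,k)$;
- $v_{lj}^E$, for each $l<j$ and each row class $E$ of $(l,j)$;
- $w_{\beta,\alpha}$, for each nesting $(\alpha,\beta)\notin\mathcal N$.

With square brackets denoting classes, the entries are
$$
g_{il,kl}=u_{ik}^{[l]},\qquad g_{kj,kl}=v_{lj}^{[k]},\qquad
g_{ij,kl}=\begin{cases}u_{ik}^{[l]}v_{lj}^{[k]}&\text{if }(i,k,l,j)\in\mathcal N,\\ w_{ij,kl}&\text{for other nestings.}\end{cases}\tag{2}
$$

**Lemma 2.3.** Let $\nu,\eta$ be any $P$-set partitions. Within each of the following three families, distinct members involve disjoint sets of parameters:

- the vectors $ge_\alpha$ with $\alpha\in\nu$;
- the vectors $g^{\mathsf T}e_\beta$ with $\beta\in\eta$;
- the entries $g_{\beta,\alpha}$ with $\alpha\in\nu$, $\beta\in\eta$ and $\alpha\prec\beta$.

*Proof.* By (2), the parameter $u_{ik}^C$ occurs in $g_{\beta,\alpha}$ only if $\alpha\in\{k\}\times C$ and $\beta\in\{i\}\times C$. Since $C$ is a chain, each of these two sets contains at most one arc of any given $P$-set partition. The parameters $v_{lj}^E$ are treated in the same way. Each $w_{\beta,\alpha}$ occurs in only one entry. ∎

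For $\alpha=kl$, formula (2) describes the orbit $O_\alpha=\Gamma e_\alpha$:
$$
O_\alpha=\left\{z:\ \begin{array}{l}z_\alpha=1,\quad z_\beta=0\text{ unless }\beta\succeq\alpha,\\ z_{ij}=z_{il}z_{kj}\text{ whenever }(i,k,l,j)\in\mathcal N\end{array}\right\}.\tag{3}
$$
In particular, for $\alpha\prec\beta$ and $t\ne0$,
$$
e_\alpha+te_\beta\in O_\alpha\iff\alpha\prec\beta\text{ is a conflict}.\tag{4}
$$
For every labelled $P$-set partition $x$, admissible or not, Lemma 2.3 expresses its orbit as a sumset:
$$
\Gamma x=\sum_{\alpha\in\operatorname{supp}x}x_\alpha O_\alpha.\tag{5}
$$

The analogues of (3)–(5) hold for $\Gamma^{\mathsf T}$, with the order on $A$ reversed. Explicitly, $\Gamma^{\mathsf T}e_{ij}$ consists of the vectors $z$ supported on arcs $\preceq ij$ with $z_{ij}=1$ and with $z_{kl}=z_{il}z_{kj}$ for all $(i,k,l,j)\in\mathcal N$.

Put
$$\Psi(y,x)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\theta(\langle y,gx\rangle).$$

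**Lemma 2.4.** Let $x,y$ be labelled $P$-set partitions. If $B(x,y)\subseteq\mathcal N$, then $\Psi(y,x)=q^{-|B(x,y)|}\theta(\langle y,x\rangle)$. Otherwise $\Psi(y,x)=0$.

*Proof.* We have
$$\langle y,gx\rangle=\langle y,x\rangle+\sum_{(\alpha,\beta)\in B(x,y)}x_\alpha y_\beta\, g_{\beta,\alpha}.$$
By Lemma 2.3, the average factors over $B(x,y)$. For a conflict, $g_{\beta,\alpha}$ is a single parameter, so the factor is zero. For a member of $\mathcal N$, the factor is $q^{-2}\sum_{u,v\in F}\theta(x_\alpha y_\beta uv)=q^{-1}$. ∎

**Lemma 2.5.** The admissible vectors form a transversal of the $\Gamma$-orbits and of the $\Gamma^{\mathsf T}$-orbits on $V$. For admissible $x,y$, we have $|\Gamma x|=q^{c(x)}$ and $|\Gamma^{\mathsf T}y|=q^{d(y)}$.

*Proof.* We prove the assertion for $\Gamma_D$ acting on $F^D$, by induction over down-sets $D\subseteq A$. Here $c$ counts only arcs in $D$. The case $D=\varnothing$ is trivial.

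Let $\beta$ be maximal in $D$ and put $D'=D\setminus\{\beta\}$. By induction, each orbit in $F^D$ meets exactly one line $x+Fe_\beta$ with $x\in F^{D'}$ admissible. There are two cases.

*Some arc of $x$ conflicts with $\beta$.* By (4) and (5), the whole line lies in one orbit. Its only admissible point is $x$.

*No arc of $x$ conflicts with $\beta$.* Every point of the line is admissible. The functions $\Psi(be_\beta,\cdot)$ are constant on $\Gamma_D$-orbits. For $b\neq0$, Lemma 2.4 gives
$$\Psi(be_\beta,x+te_\beta)=q^{-s}\theta(bt),$$
where $s$ is independent of $t$. Hence the $q$ points of the line lie in distinct orbits.

This proves the transversal statement. The projection from an orbit in $F^D$ onto its image in $F^{D'}$ is equivariant, so its fibres have equal size. That size is $q$ in the first case and $1$ in the second. The size formula follows.

For $\Gamma^{\mathsf T}$, induct over up-sets and remove a minimal arc $\alpha$. Use the transposed forms of (4) and (5) in the first case, and the invariants $\Psi(\cdot,ae_\alpha)$ in the second. ∎

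**Proof of Theorem A.** For admissible $x,y$, put $K_x=\Gamma x$ and $\chi_y=\chi_{\Gamma^{\mathsf T}y}$.

Since $M\subseteq\Gamma$, each $1+K_x$ is a union of Diaconis–Isaacs superclasses. Likewise each $\chi_y$ is a sum of Diaconis–Isaacs supercharacters, and each of those occurs in exactly one $\chi_y$. Furthermore,
$$\chi_y(1+z)=|\Gamma^{\mathsf T}y|\,\Psi(y,z)$$
is constant on $\Gamma$-orbits. By Lemmas 2.4 and 2.5, we have a supercharacter theory satisfying parts 1 and 2.

If $\mathcal N=\varnothing$, then $\Gamma=G$. By (3), (5) and Lemma 2.5, two vectors lie in the same $G$-orbit exactly when their supports have the same minimal arcs, with the same entries there. The $G^{\mathsf T}$-orbits are described in the same way by maximal arcs. These are the defining partitions of Andrews's theory [A1, §6]. If $P$ is a chain and $\mathcal N$ contains all nestings, each pair has at most one row class and at most one column class. Then (2) gives $\Gamma=M$. This proves part 3.

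Enlarging $\mathcal N$ shrinks $\Gamma$, so it refines the theory, and the refinement is strict by (4). Finally, any nesting has a subnesting $(i,k,l,j)$ with $i\lessdot k$ and $l\lessdot j$. That subnesting alone is a nesting system. ∎

## 3. Classification

### 3.1. Passing to convex sets of arcs

Call a pair $(\mathcal K,\mathcal X)$ of partitions of $F^R$ a *dual pair* if $|\mathcal K|=|\mathcal X|$ and each function
$$f_X=\sum_{y\in X}\theta(\langle y,\cdot\rangle),\qquad X\in\mathcal X,$$
is constant on the blocks of $\mathcal K$. The next lemma collects standard facts about Schur rings (compare [H]). We include the proof.

**Lemma 3.1.** Let $(\mathcal K,\mathcal X)$ be a dual pair.

1. $\mathcal K$ determines $\mathcal X$, and $(\mathcal X,\mathcal K)$ is also a dual pair.
2. For $K,K'\in\mathcal K$, the sets $K+K'$ and $K-K'$ are unions of blocks.
3. Suppose $D\subseteq R$ and $F^D$ is a union of blocks of $\mathcal X$. Then the sets $\pi_D(K)$ form a partition of $F^D$, dual to the partition by those blocks.

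*Proof.* The $f_X$ are linearly independent, so they form a basis of the space $\mathcal F$ of functions constant on the blocks of $\mathcal K$. Thus $f\in\mathcal F$ if and only if its Fourier coefficients are constant on the blocks of $\mathcal X$. This shows that $\mathcal K$ determines $\mathcal X$. Applying it to the indicator functions $1_K$ gives the rest of part 1.

It also shows that $\mathcal F$ is closed under additive convolution and under $f\mapsto\overline{f(-\,\cdot)}$. Taking supports of convolutions of indicator functions gives part 2.

For part 3, the $f_X$ with $X\subseteq F^D$ span the space $\mathcal F_D$ of functions in $\mathcal F$ that factor through $\pi_D$. This is a unital algebra under pointwise multiplication. It therefore consists of all functions constant on the blocks of some partition $\mathcal K_D$ of $F^D$. That partition has the required duality, and each $\pi_D(K)$ lies in one of its blocks.

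Averaging $1_K$ over the fibres of $\pi_D$ deletes its Fourier coefficients outside $F^D$. The average therefore belongs to $\mathcal F_D$. Its support in $F^D$ is $\pi_D(K)$, so $\pi_D(K)$ is an entire block. ∎

Fix a set-partition theory with family $\Sigma$. For convex $R\subseteq A$, call a dual pair on $F^R$ *good* if:

- each block of $\mathcal K$ is $M_R$-stable and lies in one $G_R$-orbit;
- each block of $\mathcal X$ is $M_R^{\mathsf T}$-stable and lies in one $G_R^{\mathsf T}$-orbit;
- the vectors in $F^R$ with support in $\Sigma$ form a transversal of both partitions.

The given theory is a good pair on $A$.

**Lemma 3.2.** A good pair on $R$ induces a good pair on each down-set $D$ of $R$, by projecting the blocks of $\mathcal K$ and keeping the blocks of $\mathcal X$ that lie in $F^D$. The same holds for up-sets, with $\mathcal K$ and $\mathcal X$ exchanged. In particular, every convex subset of $A$ carries a good pair.

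*Proof.* The space $F^D$ is $G_R^{\mathsf T}$-stable, so Lemma 3.1(3) applies. The orbit conditions follow from the equivariance statements at the start of §2.

The transversal condition is clear for the retained blocks of $\mathcal X$. Since $\Sigma$ is closed under deleting arcs, each projected block of $\mathcal K$ contains a vector with support in $\Sigma$. The two partitions have equally many blocks, so each projected block contains exactly one such vector.

Up-sets are treated symmetrically, using Lemma 3.1(1). Finally, every convex set is an up-set of the down-set it generates. ∎

Taking $R=\{\alpha\}$, where $G_R$ is trivial, shows that every singleton belongs to $\Sigma$. Define
$$\mathcal N=\{(\alpha,\beta):\ \alpha\prec\beta,\ \{\alpha,\beta\}\in\Sigma\}.$$
All its members are nestings. We will show that $\mathcal N$ is a nesting system and that it determines the theory.

### 3.2. Proof of Theorem B

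**Step 1: $\mathcal N$ satisfies (N1).**

Let $(\alpha,\beta)\in\mathcal N$. Suppose that $\beta$ covers $\beta'$ in $A$, that $(\alpha,\beta')$ is a nesting, and that $(\alpha,\beta')\notin\mathcal N$. Take a good pair on the interval $R=[\alpha,\beta]$, and let $K\in\mathcal K$ be the block of $e_\alpha$.

In the induced pair on $R\setminus\{\beta\}$, let $x$ be the transversal representative of the block of $e_\alpha+e_{\beta'}$. Projecting further to $R\setminus\{\beta,\beta'\}$ and using uniqueness of representatives gives $x=e_\alpha+se_{\beta'}$ for some $s$. Since $\{\alpha,\beta'\}\notin\Sigma$, we have $s=0$. Consequently
$$e_\alpha+e_{\beta'}+te_\beta\in K\quad\text{for some }t\in F.$$

The arcs $\beta'$ and $\beta$ share a row or a column, while $\alpha$ shares neither with $\beta'$. An elementary column or row operation in $M_R$ therefore changes $t$ arbitrarily and changes no other entry. Hence $K$ meets $K+e_\beta$.

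Since $G_R$ fixes $e_\beta$, the set $\{e_\beta\}$ is a block. By Lemma 3.1(2), $K+e_\beta$ is a union of blocks. It therefore contains $K$, and equals $K$ by cardinality. Thus $e_\alpha+e_\beta\in K$, which contradicts $\{\alpha,\beta\}\in\Sigma$.

So we may lower $\beta$ by a cover and stay in $\mathcal N$, provided the pair remains a nesting. The same argument for the $\mathcal X$-block of $e_\beta$, using up-sets and transposed elementary operations, lets us raise $\alpha$ by a cover. Every subnesting is reached by a sequence of these steps.

**Step 2: the block of a single arc satisfies the equations in (3).**

Take any good pair on a convex set $R$. Let $\alpha=kl\in R$ and $a\neq0$, and let $z$ lie in the $\mathcal K$-block of $ae_\alpha$. This block lies in one $G_R$-orbit, so $z_\alpha=a$ and $z$ is supported on arcs $\succeq\alpha$. We claim that
$$
z_{kl}z_{ij}=z_{il}z_{kj}\qquad\text{for all }(i,k,l,j)\in\mathcal N\text{ with }ij\in R.\tag{6}
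$$

Suppose not, and choose a minimal $\beta=ij$ at which (6) fails. Put $t=z_{ij}-a^{-1}z_{il}z_{kj}\neq0$. Pass to the up-set of $R$ generated by $\alpha$, and then to its down-set $[\alpha,\beta]$. By Step 1 and minimality,
$$\pi_{[\alpha,\beta]}(z)=u(ae_\alpha+te_\beta)v,$$
where
$$u=1+a^{-1}\sum_{i\le i'<k}z_{i'l}\,e_{i'k},\qquad v=1+a^{-1}\sum_{l<j'\le j}z_{kj'}\,e_{lj'}.$$
So $ae_\alpha$ and $ae_\alpha+te_\beta$ lie in one block of the induced good pair. Both have support in $\Sigma$, a contradiction.

The transposed argument gives the dual statement. If $z$ lies in the $\mathcal X$-block of $ae_{ij}$, then $z_{kl}z_{ij}=z_{il}z_{kj}$ for every $(i,k,l,j)\in\mathcal N$ with $kl\in R$.

**Step 3: $\mathcal N$ satisfies (N2).**

Suppose that $(i,k,l,j_1)$ and $(i,k,l,j_2)$ are rivals in $\mathcal N$. Choose saturated chains from $l$ to $j_1$ and from $l$ to $j_2$. Neither is an initial segment of the other, because $j_1$ and $j_2$ are incomparable. By Step 1, we may pass to the point where the chains first diverge, and also replace $i$ by an element covered by $k$. Thus we may assume
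$$i\lessdot k,\qquad l\lessdot j_1,\qquad l\lessdot j_2.$$

The set $R=\{i,k\}\times\{l,j_1,j_2\}$ is then convex. Take a good pair on $R$, and regard vectors as $2\times3$ matrices. Let $K\in\mathcal K$ be the block of $e_{kl}$. By Step 2, every matrix in $K$ has rank one and has $(k,l)$-entry $1$. Put
$$z=e_{kj_1}+e_{kj_2},\qquad z'=z+e_{ij_1}.$$

Column operations give $e_{kl}+z\in K$, so $z\in K-K$. If two matrices in $K$ have the same column $l$, all columns of their difference are multiples of that column. The matrix $z'$ has zero column $l$ and has rank two, so $z'\notin K-K$. By Lemma 3.1(2), $z$ and $z'$ lie in different blocks.

On the other hand, both lie in the $G_R$-orbit $z+Fe_{ij_1}+Fe_{ij_2}$. The only vector in this orbit whose support is a $P$-set partition is $z$. The orbit is therefore a single block, a contradiction.

For rivals in the third position, reduce in the same way to $i\lessdot k<l_1,l_2\lessdot j$, and take $R=\{i,k\}\times\{l_1,l_2,j\}$. By the dual statement in Step 2, the $\mathcal X$-block $X$ of $e_{ij}$ consists of rank-one matrices with $(i,j)$-entry $1$. As above, $X-X$ contains $z=e_{il_1}+e_{il_2}$ but not $z+e_{kl_1}$. Yet the $G_R^{\mathsf T}$-orbit $z+Fe_{kl_1}+Fe_{kl_2}$ is a single block, again a contradiction.

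Exchanging rows and columns handles the first and second positions.

**Step 4: the theory equals $\mathsf S(P,\mathcal N)$.**

We now know that $\mathcal N$ is a nesting system. Since $\Sigma$ is closed under deleting arcs, $\Sigma\subseteq\Sigma_{\mathcal N}$. Write $K(x)$ for the block of $x$ in the given theory. If $\operatorname{supp}x\in\Sigma$, then Lemma 3.1(2), Step 2 and (5) give
$$
K(x)\subseteq\sum_{\alpha\in\operatorname{supp}x}K(x_\alpha e_\alpha)\subseteq\sum_{\alpha\in\operatorname{supp}x}x_\alpha O_\alpha=\Gamma x.
$$
These blocks $K(x)$ cover $V$. By Lemma 2.5, the orbits of distinct admissible vectors are disjoint. Hence $\Sigma=\Sigma_{\mathcal N}$, and $K(x)=\Gamma x$ for all admissible $x$. The supercharacters agree by Lemma 3.1(1).

Conversely, every $\mathsf S(P,\mathcal N)$ is a set-partition theory by Lemma 2.5, and it determines $\mathcal N$ by (4). ∎

**Corollary 3.3.**

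1. There is a set-partition theory indexed by all labelled $P$-set partitions if and only if $P$ has no induced subposet obtained from a four-element chain by replacing one element with two incomparable elements.
2. The Diaconis–Isaacs theory is a set-partition theory if and only if $P$ has no induced subposet $i<k<j_1,j_2$ with $j_1,j_2$ incomparable, and no induced subposet dual to this one.

*Proof.* The condition in part 1 says exactly that the set of all nestings satisfies (N2).

Under the condition in part 2 there are no rivals. For the system of all nestings, every pair has at most one row class and at most one column class, so $\Gamma=M$.

Conversely, suppose $i<k<j_1,j_2$ with $j_1,j_2$ incomparable. By (4) and (5), the matrices $e_{kj_1}+e_{kj_2}$ and $e_{kj_1}+e_{kj_2}+e_{ij_1}$ lie in one $\Gamma$-orbit, for every nesting system. They have different ranks, so they lie in different $M$-orbits. The dual case is symmetric. ∎

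## 4. Hopf monoids

Write $P\cdot Q$ for the ordinal sum, in which every element of $P$ lies below every element of $Q$. Write $P|_S$ for the induced subposet on $S$.

Andrews [A1, Theorem 7.1] proved that
$$\mathbf{fp}[I]=\bigoplus_{P\text{ a poset on }I}\{f:U_P\to\mathbb C\}$$
is a connected cocommutative Hopf monoid. Its product is pullback along the projection $U_{P\cdot Q}\to U_P\times U_Q$. For $I=S\sqcup T$, its coproduct $\Delta_{S,T}$ is restriction to $U_{P|_S}\times U_{P|_T}\subseteq U_P$.

We use the following criterion [ABT, Proposition 23]; see also [A1, §4.3]. *In characteristic zero, suppose a connected cocommutative Hopf monoid is isomorphic as a monoid to the free Hopf monoid $\mathcal T(\mathbf a)$, where $\mathbf a[\varnothing]=0$. Then it is also isomorphic to $\mathcal T(\mathbf a)$ as a Hopf monoid.*

Choose a nesting system $\mathcal N_P$ for every finite poset $P$. Let $\mathbf h[I]\subseteq\mathbf{fp}[I]$ be the direct sum of the corresponding spaces of superclass functions. Write $\kappa_x$ for the indicator function of $1+K_x$.

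For a labelled $P$-set partition $x$, let $\operatorname{red}(x)$ be obtained by simultaneously deleting every arc that is the larger member of a conflict in $\operatorname{supp}x$. The result is admissible.

**Theorem 4.1.** $\mathbf h$ is a Hopf submonoid of $\mathbf{fp}$ if and only if:

- **(H0)** poset isomorphisms preserve the chosen systems;
- **(H1)** every member of $\mathcal N_P$ with all four entries in $S$ belongs to $\mathcal N_{P|_S}$;
- **(H2)** $\mathcal N_P\cup\mathcal N_Q\subseteq\mathcal N_{P\cdot Q}$.

In that case $\mathbf h$ is a free Hopf monoid. With all indices admissible for the relevant posets, its product and coproduct satisfy
$$
\kappa_x\cdot\kappa_y=\sum_{z|_P=x,\ z|_Q=y}\kappa_z,\qquad
\chi_x\cdot\chi_y=\chi_{x+y},\qquad
\Delta_{S,T}(\kappa_z)=\sum_{\operatorname{red}(x+y)=z}\kappa_x\otimes\kappa_y.
$$

*Proof.* The space $\mathbf h$ is a Hopf submonoid exactly when the isomorphisms, inclusions and projections above send each superclass into a superclass. Here direct products carry the product partition. By (4), a nesting $(\alpha,\beta)$ belongs to a system exactly when $e_\alpha$ and $e_\alpha+e_\beta$ lie in different orbits. Applying the three kinds of maps to these two vectors shows that (H0)–(H2) are necessary.

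Now assume (H0)–(H2). By (H0), $\mathbf h$ is a subspecies. By (H1) and (H2), the system $\mathcal N_{P\cdot Q}$ restricts to exactly $\mathcal N_P$ on $P$ and $\mathcal N_Q$ on $Q$.

*Product.* The arcs of $P$ form a down-set among the arcs of $P\cdot Q$. By (3), projection to $P$ sends $O_\alpha^{P\cdot Q}$ into $O_\alpha^P$ if $\alpha$ is an arc of $P$, and sends it to zero otherwise. The same holds for $Q$.

Let $z$ be admissible on $P\cdot Q$. Then $z|_P$ and $z|_Q$ are admissible, and (5) shows that $K_z$ projects into $K_{z|_P}\times K_{z|_Q}$. This proves the first formula.

If $x$ and $y$ are admissible on $P$ and $Q$, then $x+y$ is admissible on $P\cdot Q$. Moreover,
$$d(x+y)=d(x)+d(y),\qquad B(z,x+y)=B(z|_P,x)\sqcup B(z|_Q,y).$$
The second formula now follows from Theorem A(2).

*Coproduct.* Let $\alpha=kl$ be an arc of $P|_S$. We claim that extension by zero sends $O_\alpha^{P|_S}$ into $O_\alpha^P$. Consider the equation in (3) for $(i,k,l,j)\in\mathcal N_P$. If $i,j\in S$, it holds by (H1). Otherwise both sides vanish. This proves the claim, and the same holds for $T$.

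Let $x,y$ be admissible on $P|_S$ and $P|_T$. Then $x+y$ is a labelled $P$-set partition, so (5) gives
$$K_x+K_y\subseteq\Gamma(x+y).$$
Delete the arcs that $\operatorname{red}$ removes one at a time, in decreasing order along a linear extension of $A$. Whenever an arc is deleted, a smaller arc in conflict with it is still present. By (4) and (5), each deletion preserves the orbit. Hence $\Gamma(x+y)=K_{\operatorname{red}(x+y)}$, which proves the third formula.

*Freeness.* We use factorisation into atomic pieces, as in [ABT] and [A1]. For admissible $x$, call $S\subseteq P$ a *cut* of $(P,x)$ if $P=P|_S\cdot P|_{P\setminus S}$ and no arc of $x$ joins $S$ to its complement. Call $(P,x)$ *atomic* if $P$ is nonempty and its only cuts are $\varnothing$ and $P$.

Cuts are totally ordered by inclusion. Indeed, elements $s\in S\setminus S'$ and $s'\in S'\setminus S$ would satisfy $s<s'<s$. The cuts of a product are the cuts of its first factor, together with the unions of the first factor with cuts of the second. Cutting at every cut therefore gives the unique factorisation of $(P,x)$ into atomic pairs.

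Since $\chi_x\cdot\chi_y=\chi_{x+y}$, the monoid $\mathbf h$ is free on the species spanned by the atomic pairs. It is connected and cocommutative because $\mathbf{fp}$ is. The quoted criterion completes the proof. ∎

**Proof of Theorem C.**

*Part 1.* The set $\mathcal N_P^{\max}$ satisfies (N1), (N2) and (H0) by definition. Subnestings and rivals in $P|_S$ are also subnestings and rivals in $P$, which gives (H1).

For (H2), take a nesting in one factor of $P\cdot Q$. Its subnestings lie in that factor, because the factor is convex. Their rivals lie there too, because incomparable elements of $P\cdot Q$ belong to the same factor. Thus Theorem 4.1 applies.

Since $\varnothing\subseteq\mathcal N_P^{\max}$, we have $\mathbf{nnfp}\subseteq\mathbf h^{\max}$. Chains have no rivals, so on chains we recover the André–Yan theory. Hence $\mathbf{scf}(U)\subseteq\mathbf h^{\max}$. The first inclusion is proper already on the four-element chain. The second is proper because $\mathbf{scf}(U)$ involves only chains.

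*Part 2.* By Theorems B and 4.1, such a Hopf submonoid is free and comes from nesting systems $\mathcal N_P$ satisfying (H0)–(H2).

Suppose $\mathcal N_P\not\subseteq\mathcal N_P^{\max}$. By (N1), some member of $\mathcal N_P$ has a rival in $P$. Let $S$ consist of the five elements in these two nestings. Exchanging the two incomparable elements is an automorphism of $P|_S$. By (H1) and (H0), both rivals belong to $\mathcal N_{P|_S}$, which contradicts (N2).

*Part 3.* Index the summands of $\mathbf{fp}$ by pairs $(P,L)$, where $L$ is a linear extension of $P$. Concatenate the linear orders in products and restrict them in coproducts. The result is again a connected cocommutative Hopf monoid. Indeed, it is a Hopf submonoid of the Hadamard product of $\mathbf{fp}$ with the Hopf monoid of linear orders. Theorem 4.1 and its proof apply with the linear extensions carried along.

Of two rivals, call one *earlier* if its differing entry comes earlier in $L$. Let $\mathcal N_{P,L}$ consist of the nestings none of whose subnestings has an earlier rival. It satisfies (N1) by definition. It satisfies (N2) because one of any two rivals is earlier. Conditions (H0)–(H2) hold by the argument in part 1. We therefore obtain a free Hopf monoid.

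Suppose $P$ has a four-element chain. Choose one, $(i,k,l,j)$, for which the sum of the positions in $L$ is least. It has no earlier rival. If $i<m<k$, then $(i,m,l,j)$ has smaller sum. If $l<m<j$, then $(i,k,l,m)$ has smaller sum. Hence $i\lessdot k$ and $l\lessdot j$, so the nesting has no subnesting other than itself. It belongs to $\mathcal N_{P,L}$, and Theorem A(4) gives a strict refinement of Andrews's theory. ∎

**Example 4.2 (size of the improvement).** Fix $q$ and any poset $Q$ with $m\ge1$ elements. Form $P_r$ by replacing each element $a$ of $Q$ with a chain $C_a$ of $r$ elements.

A labelled antichain of arcs from $C_a$ to $C_b$ is determined by its set of left endpoints, their labels, and its set of right endpoints. Andrews's theory of $U_{P_r}$ therefore has at most $(2q)^{m^2r}$ supercharacters.

Each $C_a$ is convex, and an element outside $C_a$ is comparable with all of $C_a$ or with none of it. Every nesting inside $C_a$ thus belongs to $\mathcal N_{P_r}^{\max}$. Arbitrary set partitions of the $m$ chains combine to give a member of $\Sigma_{\mathcal N_{P_r}^{\max}}$. So $\mathsf S(P_r,\mathcal N_{P_r}^{\max})$ has at least
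$$\operatorname{Bell}(r)^m=\exp\bigl((1-o(1))\,mr\log r\bigr)$$
supercharacters.
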